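# The Eisenbud–Khimshiashvili–Levine theorem over semilocal rings and rings of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kass and Wickelgren proved that, over a field, the local $\mathbb A^1$-degree of an isolated zero is its Eisenbud–Khimshiashvili–Levine (EKL) class. We prove this over every semilocal ring and over every ring of $S$-integers in a number field. The equality holds in the unstable motivic homotopy category, and the semilocal case needs no hypothesis on regularity, residue fields or the prime 2. The statement fails for general Dedekind domains. For those of characteristic zero, and in at least three variables, the only obstruction comes from $SK_1$.

## 1. Introduction

Fix $n\ge2$ and a commutative ring $R$. A **system** over $R$ is a pair $(f,Z)$, where $f\in R[x_1,\dots,x_n]^n$ and $Z$ is an open and closed subscheme of $V(f)$ that is finite over $R$. An isolated zero over a field is the basic example. A system has two invariants, recalled in §2:

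- the Scheja–Storch class $w(f,Z)$ in the Grothendieck group $GW(R)$ of nondegenerate symmetric bilinear forms, which for a rational zero over a field is the EKL class;
- the local degree $\deg(f,Z)$ in the group of pointed unstable motivic homotopy classes
$$F(R)=[(\mathbb P^1)^{\wedge n},T^n]_R,\qquad T^n=\mathbb A^n/(\mathbb A^n-0).$$

### Previous results

Over a field, Morel [Mo] proved $F(k)\cong GW(k)$, and Kass and Wickelgren [KW] proved $\deg=w$ at rational points. This was extended to separable points in [BBMMO], and to all closed points in characteristic $\ne2$ in [BW, BMP]. For local rings of smooth varieties the equality reduces to the field case, because Morel's homotopy sheaves are unramified.

Over a regular base containing $1/2$, Bachmann and Wickelgren [BW] showed that the *image* of the degree in Hermitian K-theory is $w$. This does not say that $w$ determines the degree.

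Röndigs [Rö] recently proved that the *stable* endomorphism ring of the sphere is $GW(R)$ for $R=\mathbb Z$ and for $R=\mathbb Z_{(p)}$ with $p>5$. Comparison with $\mathbb Q$ then gives the stable equality over these rings. Bachmann and Østvær [BØ] had computed this ring 2-locally for 2-regular number rings containing $1/2$. Röndigs points out that rings such as $\mathbb Z[\sqrt{-5}]$ present further difficulties.

### New results

**Theorem 1.** *Let $n\ge2$, and assume one of the following:*

*(a) $R$ is any semilocal ring;*

*(b) $R$ is a ring of $S$-integers in a number field;*

*(c) $n\ge3$, and $R$ is a Dedekind domain of characteristic zero with $SK_1(R)/24=0$.*

*Then there is a group homomorphism $\iota:GW(R)\to F(R)$ such that*
$$\deg(f,Z)=\iota(w(f,Z))\quad\text{for every system }(f,Z).$$
*If moreover $R$ is regular noetherian and contains $1/2$, then $\iota$ is injective.*

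Over a field, $\iota$ is the inverse of Morel's degree, so (a) contains the results over fields quoted above. One equation in one variable is covered by adding the equation $x_2=0$. This suspension is necessary even over fields [Ca]. We do not claim that $\iota$ is surjective.

The group $GW(\mathbb Z)$ is free on $\langle1\rangle$ and $\langle-1\rangle$ [MH], and the signature of $w$ is the real degree [EL]. This gives the following.

**Corollary 2.** *Over $\mathbb Z$, the unstable homotopy class $\deg(f,Z)$ is determined by two integers: the number of complex points of $Z$, counted with multiplicity, and the sum of the Brouwer degrees of $f$ at its real points.*

The hypothesis on $SK_1$ cannot be dropped.

**Example 3.** Let $R=\mathbb R[a,b]/(a^2+b^2-1)$, a Dedekind domain with $SK_1(R)=\mathbb Z/2$. Take
$$f=(ax_1-bx_2,\;bx_1+ax_2,\;x_3,\dots,x_n).$$
Its form is $\langle1\rangle$, the same as that of the identity. Its real realization is the loop of rotations of $S^n$, which represents the Hopf class in $\pi_{n+1}(S^n)$. The identity gives the constant loop, so the two degrees differ.

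The proof of (a) is elementary. It adapts ideas used over fields: the moving lemmas of [KW, Ne, DK, Or], the Euclidean algorithm of Bass–Tate and [Ca], and the use of transfers to avoid finite residue fields [DK, Ke]. Lemmas 4(iii) and 9 make these ideas available without stabilizing. Parts (b) and (c) follow from (a) by a gluing argument.

## 2. The two invariants

### The form

Let $(f,Z)$ be a system, let $I$ be the ideal of $Z$, and put $Q=R[x]/I$. Since $Q$ is a finite relative complete intersection, it is a projective $R$-module, and $f$ is a $Q$-basis of $I/I^2$. Conversely, if $g\in I^n$ is a basis of $I/I^2$, then $(g,Z)$ is a system by Nakayama's lemma.

Write $f_i(X)-f_i(Y)=\sum_j a_{ij}(X_j-Y_j)$ and put $\Delta_f=\det(a_{ij})\in Q\otimes_RQ$. By Scheja–Storch duality ([SS, §3]; see also [BW, §2]), $\Delta_f$ is independent of the choices, and
$$\operatorname{Hom}_R(Q,R)\to Q,\qquad \varphi\mapsto(\varphi\otimes1)(\Delta_f)$$
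is a $Q$-linear isomorphism. No noetherian hypothesis is needed, since every system is defined over a finitely generated subring.

Let $\lambda_f$ be the preimage of $1$. Then $w(f,Z)$ is the class of the form $(a,b)\mapsto\lambda_f(ab)$. It commutes with base change and is additive in $Z$. It also satisfies the usual transformation law:
$$\lambda_f(a)=\lambda_g(a\det M)\quad\text{if } g\equiv Mf \bmod I^2,\ M\in GL_n(Q).\tag{1}$$

Call a form of rank $2m$ *split* if it has a free, totally isotropic direct summand of rank $m$. Its Gram matrix is then $M(A)=\left(\begin{smallmatrix}0&1\\1&A\end{smallmatrix}\right)$ in a suitable basis. The standard isometry $M(A)\perp M(-A)\cong M(0)\perp M(-A)$ shows that every split form of rank $2m$ has class $m\langle1,-1\rangle$.

### The degree

Write $\mathbb P=(\mathbb P^1,\infty)$. Let $Z\subset\mathbb A^m$ be a closed subscheme that is finite and finitely presented over $R$. Put $\mathrm{Th}(Z)=\mathbb A^m/(\mathbb A^m-Z)$. There is a collapse map
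$$c_Z:\mathbb P^{\wedge m}\to(\mathbb P^1)^m/((\mathbb P^1)^m-Z)=\mathrm{Th}(Z).$$
We have $c_{Z\times Z'}=c_Z\wedge c_{Z'}$, and $c_0$ is an equivalence.

For a system $(f,Z)$, let $U=\mathbb A^n-(V(f)-Z)$. Then $\deg(f,Z)$ is the class of
$$\mathbb P^{\wedge n}\xrightarrow{c_Z}\mathrm{Th}(Z)=U/(U-Z)\xrightarrow{f}T^n.$$
This is Voevodsky's convention for framed correspondences. The papers [KW, BW] use $\mathbb P^n/\mathbb P^{n-1}$ as the source. Both versions stabilize to the Gysin transfer of $1$ along $Z$ ([EHKSY, §3], [BW, §7]). Over a field they therefore agree, by Morel's theorem.

Let $Y(R)$ be the pointed motivic mapping space from $\mathbb P^{\wedge n}$ to $T^n$, so that $F(R)=\pi_0Y(R)$. Since $\mathbb P\simeq S^1\wedge\mathbb G_m$ and $n\ge2$, it is a double loop space. Every factor $\mathbb P$ induces the same abelian group law on $F(R)$. The functor $Y$ satisfies Zariski descent and commutes with filtered colimits of rings [Hoy, Appendix C].

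## 3. Identities over any ring

**Lemma 4.**

*(i) The fibres at $s=0$ and $s=1$ of a system over $R[s]$ have the same degree.*

*(ii) Suppose $g\equiv Mf \bmod I^2$, where $M$ is a product of elementary matrices over $Q$. Then $(f,Z)$ and $(g,Z)$ have the same degree and the same form.*

*(iii) Suppose $Z=Z'\sqcup Z''$, and that for some $i$ there are monic $p',p''\in R[x_i]$ that generate the unit ideal and vanish on $Z'$ and $Z''$ respectively. Then*
$$\deg(f,Z)=\deg(f,Z')+\deg(f,Z'').$$

*Proof.* (i) The system defines a homotopy $\mathbb A^1_+\wedge\mathbb P^{\wedge n}\to T^n$.

(ii) If $M=1$, apply (i) to $(1-s)f+sg$ with support $Z\times\mathbb A^1$. In general, join $M$ to $1$ by a product of elementary matrices over $Q[s]$, lift it to $R[s][x]$, and apply (i) again. The forms agree by (1).

(iii) We take $i=1$ to simplify notation. Choose $B\subset\mathbb A^{n-1}$, cut out by one monic polynomial in each variable, such that $Z\subset V(p'p'')\times B$. Put $X'=\mathrm{Th}(V(p'))$ and $X''=\mathrm{Th}(V(p''))$, so that $\mathrm{Th}(V(p'p''))=X'\vee X''$. The degree factors as
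$$\mathbb P\wedge\mathbb P^{\wedge(n-1)}\xrightarrow{c\wedge 1}(X'\vee X'')\wedge\mathbb P^{\wedge(n-1)}\xrightarrow{\psi}T^n.$$
Here $c=c_{V(p'p'')}$, and $\psi$ is $1\wedge c_B$ followed by the collapse onto $\mathrm{Th}(Z)$ and by $f$.

Let $e',e''$ be the endomorphisms of $X'\vee X''$ that project onto the two summands. The identity of $\Sigma(X'\vee X'')$ equals $\Sigma e'+\Sigma e''$, as one checks on each summand. Take the suspension coordinate inside $\mathbb P^{\wedge(n-1)}$. Then $c\wedge1$ is a suspension, so precomposition with it is additive. Hence
$$\deg(f,Z)=\psi\circ(e'c\wedge1)+\psi\circ(e''c\wedge1).$$
The two terms are $\deg(f,Z')$ and $\deg(f,Z'')$. ∎

In one-variable formulas we write $x=x_1$. Let $p\in R[x]$ be monic and let $u\in R[x]$ be a unit modulo $p$. Write $D(p,u)$ and $W(p,u)$ for the degree and the form of
$$\big((up,x_2,\dots,x_n),\ V(p)\times0\big).$$
They depend only on $u \bmod p$. By (1), $W(p,u)$ is the class of $\lambda_p(u^{-1}ab)$, where $\lambda_p$ is the coefficient of $x^{\deg p-1}$ in the remainder modulo $p$.

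For $a\in R^\times$ put $\delta(a)=D(x,a)$, and put $h=\delta(1)+\delta(-1)$. Translation and Lemma 4 give $D(x-r,u)=\delta(u(r))$. Also $W(x-r,u)=\langle u(r)\rangle$.

If $p,q$ are monic and generate the unit ideal, Lemma 4(iii) gives
$$D(pq,u)=D(p,uq)+D(q,up).\tag{2}$$
The same formula holds for $W$.

**Lemma 5.** *Let $a,b,v\in R^\times$ and let $p$ be monic.*

*(i) $\delta(a)+\delta(-a)=h$ and $\delta(av^2)=\delta(a)$.*

*(ii) If $\deg p=2m$, then $D(p,a)=mh$. If $\deg p=2m+1$, then $D(p,a)=mh+\delta(a)$ and $W(p,a)=m\langle1,-1\rangle+\langle a\rangle$.*

*(iii) If $a+b$ is a unit, then $\delta(a)+\delta(b)=\delta(a+b)+\delta(ab(a+b))$.*

*Proof.* Linear interpolation between monic polynomials shows that $D(p,a)$ depends only on $a$ and $\deg p$. Apply (2) to $x^j(x+v)$. Since $sx+v$ is a unit in $R[s][x]/(x^j)$, we obtain
$$D(x^{j+1},a)=D(x^j,av)+\delta(a(-v)^j).\tag{3}$$
For $j=1$ this says $D(x^2,a)=\delta(av)+\delta(-av)$ for all $v$. Taking $v=a^{-1}$ shows that this class is $h$. For $j=2$ we get $D(x^3,a)=h+\delta(av^2)$ for all $v$. This proves (i).

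Induction using (3) with $v=1$ gives the formulas for $D$ in (ii). If $\deg p=2m+1$, the vector $x^m$ has length $a^{-1}$. Its orthogonal complement is split by $1,x,\dots,x^{m-1}$. This gives the formula for $W$.

For (iii), put $c=a+b$ and $r=a/c$. Both $r$ and $1-r$ are units. Apply (2) and (ii) to $x(x-1)(x-r)$ with the unit $c$:
$$h+\delta(c)=\delta(a)+\delta(b)+\delta(-ab/c).$$
Now use (i). ∎

## 4. Semilocal rings

Both $F$ and $GW$ preserve finite products, so we may assume that $\operatorname{Spec}R$ is connected. Finitely generated projective modules are then free.

For any form $V$, the form $V\perp\langle1\rangle$ is diagonalizable. Indeed, over each residue field it is not alternating, so it has an orthogonal basis. Lift these bases simultaneously and apply Gram–Schmidt. Thus the classes $\langle a\rangle$ generate $GW(R)$.

**Until Lemma 9, assume that all residue fields of $R$ are infinite.** We use the following principle. Suppose that for each residue field we are given a nonempty open subset of $\mathbb A^N$ over its algebraic closure. Then some point of $R^N$ reduces into all of these subsets, by density and the Chinese remainder theorem.

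**Lemma 6.** *There is a unique homomorphism $\iota:GW(R)\to F(R)$ with $\iota\langle a\rangle=\delta(a)$.*

*Proof.* This is Witt's chain argument. We show by induction on the rank $d$ that $\sum\delta(a_i)$ is the same for all orthogonal bases $(e_i)$ of a form, where $a_i$ is the length of $e_i$. The case $d=1$ is Lemma 5(i).

Given two orthogonal bases, choose $v=\sum c_ie_i$ such that all $c_i$ and all partial sums $\sum_{i\le j}a_ic_i^2$ are units, and such that the same holds in the second basis.

If $y,z$ are orthogonal of lengths $A,B$, and $A,B,A+B$ are units, we can replace them by $y+z$ and $By-Az$. These are orthogonal of lengths $A+B$ and $AB(A+B)$. By Lemma 5, neither this move nor rescaling by units changes the sum.

Such moves turn each of the two bases into an orthogonal basis containing $v$. Now apply the inductive hypothesis to $v^\perp$.

Finally, define $\iota(V)=\sum\delta(a_i)-\delta(1)$ when $V\perp\langle1\rangle\cong\langle a_1,\dots,a_d\rangle$. By what we have shown, this is well defined and additive. ∎

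Put $\epsilon(f,Z)=\deg(f,Z)-\iota(w(f,Z))$. It is additive in the situation of Lemma 4(iii).

**Proposition 7.** *If $x_1$ generates $Q$ as an $R$-algebra, then $\epsilon(f,Z)=0$.*

*Proof.* By Cayley–Hamilton, $Q=R[x]/(p)$ with $p$ monic, so
$$I=(p(x),\,x_2-\varphi_2(x),\dots,x_n-\varphi_n(x))$$
for some polynomials $\varphi_i$. These generators and $f$ are two bases of $I/I^2$. Since $Q$ is semilocal, $SL_n(Q)$ is generated by elementary matrices. By Lemma 4(ii) we may therefore assume
$$f=(up,\,x_2-\varphi_2,\dots,x_n-\varphi_n).$$
Replacing $\varphi_i$ by $s\varphi_i$ shows that the degree is $D(p,u)$. The matrix $(a_{ij})$ is triangular, so the form is $W(p,u)$.

We prove $D(p,u)=\iota W(p,u)$ by induction on $d=\deg p$. The cases $d\le1$ are clear. Let $d\ge2$, take $\deg u<d$, and put $\phi=u/p$.

Over each residue field, $\phi$ has a finite pole. Hence the rational functions
$$\sigma=\frac{\phi(r_1)-\phi(r_2)}{r_1-r_2},\qquad \sigma-\phi'(r_1),\qquad \sigma-\phi'(r_2)$$
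of $(r_1,r_2)$ are nonzero. Choose $r_1,r_2\in R$ such that $r_1-r_2$, $p(r_1)$, $p(r_2)$ and these three values are units.

Let $\ell$ be the linear polynomial with $\ell(r_i)=\phi(r_i)$. Then
$$u-p\ell=-\sigma(x-r_1)(x-r_2)\,q$$
with $q$ monic of degree $d-1$. The left side is a unit modulo $p$, and its derivative at $r_i$ is the unit $p(r_i)(\phi'(r_i)-\sigma)$. So $p$, $x-r_1$, $x-r_2$ and $q$ are pairwise comaximal.

Let $P$ be their product. By (2),
$$D(P,-\sigma)=D(p,u)+D(x-r_1,u_1)+D(x-r_2,u_2)+D(q,u_3)$$
for suitable units $u_j$, and the same identity holds for $W$. The equality $D=\iota W$ holds on the left by Lemma 5(ii), and for the last three terms by induction. Hence it holds for $(p,u)$. ∎

**Proposition 8.** *$\epsilon(f,Z)=0$ for every system.*

*Proof.* **Step 1: systems with no zeros at infinity.** Suppose that
$$g_i=x_i^{d_i}+(\text{terms of total degree}<d_i)$$
for each $i$, and that $\rho=\sum(d_i-1)$ is odd. We claim that $\epsilon(g,V(g))=0$.

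The algebra $R[x_1,\dots,x_n]/(g)$ is free on the monomials $x^\alpha$ with $\alpha_i<d_i$. Homogenize $g$ with a variable $s$. This gives a graded system over $R[s]$ whose element $\Delta$ is homogeneous of degree $\rho$. Its functional $\lambda$ therefore lowers degrees by $\rho$. Setting $s=1$, we find that $\lambda_g$ kills all polynomials of degree $<\rho$.

The basis monomials of degree $<\rho/2$ therefore span a totally isotropic summand. They make up half of the basis, by the symmetry $\alpha_i\mapsto d_i-1-\alpha_i$. So the form is split, and $w(g,V(g))$ depends only on the $d_i$. By linear interpolation, the same is true of $\deg(g,V(g))$.

We may thus take $g_i=\prod_{j=1}^{d_i}(x_i-r_j)$, where the $r_j\in R$ have unit differences. Repeated use of Lemma 4(iii) splits $V(g)$ into copies of $\operatorname{Spec}R$. Proposition 7 applies to each of them, which proves the claim.

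**Step 2: the general case.** Let $b_1,\dots,b_m$ generate $I^2$. Choose monic polynomials $P_i(x_i)\in I^2$ of degrees $d_i>\max_j(\deg f_i,\,1+\deg b_j)$, with $\rho$ odd. For instance, multiply the square of the characteristic polynomial of $x_i$ on $Q$ by a power of $x_i$. Put
$$g_i=f_i+P_i(x_i)+\sum_j\ell_{ij}b_j,$$
where the $\ell_{ij}$ are polynomials of degree $\le1$ in $x_1,\dots,x_n$. Then $g\equiv f \bmod I^2$, Step 1 applies to $g$, and $V(g)=Z\sqcup Z'$.

We choose the $\ell_{ij}$ so that the following conditions hold over the algebraic closure of each residue field:

1. $P_1(x_1)$ vanishes at no point of $Z'$;
2. the Jacobian of $g$ vanishes at no point of $Z'$;
3. distinct points of $Z'$ have distinct first coordinates.

To see that this is possible, note that some $b_j$ is nonzero at any given point outside $Z$. By varying the $\ell_{ij}$, we can therefore prescribe the value and first derivatives of $g$ at one such point, or its values at two such points. The three kinds of failure are then counted as follows.

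| Condition that fails | Dimension of the family of points or pairs | Codimension imposed on $(\ell_{ij})$ |
|---|---|---|
| 1 | $n-1$ | $n$ |
| 2 | $n$ | $n+1$ |
| 3 | $2n-1$ | $2n$ |

In each case the bad parameters lie in a proper closed subset, so a good choice exists.

By conditions 2 and 3 and Nakayama's lemma, $x_1$ generates $\mathcal O(Z')$. Thus $\mathcal O(Z')=R[x_1]/(p)$ with $p$ monic, and $\epsilon(g,Z')=0$ by Proposition 7. By condition 1, $p$ and $P_1$ generate the unit ideal. Lemma 4 now gives
$$\epsilon(f,Z)=\epsilon(g,Z)=\epsilon(g,V(g))-\epsilon(g,Z')=0.\qquad∎$$

We now allow arbitrary residue fields. Let $R(t)$ be the localization of $R[t]$ at the polynomials that are nonzero modulo every maximal ideal of $R$. It is semilocal with infinite residue fields.

**Lemma 9.** *The map $F(R)\to F(R(t))$ is injective.*

*Proof.* An element $\alpha$ of the kernel vanishes on some $U=\operatorname{Spec}R[t,1/r]$, where $r$ is nonzero modulo every maximal ideal. Put $\bar\alpha=\alpha c_0^{-1}:T^n\to T^n$. Then the composite
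$$U_+\wedge T^n\to T^n\xrightarrow{\bar\alpha}T^n$$
is null.

In every sufficiently large degree there is a monic $p\in R[t]$ with $V(p)\subset U$. To find one, choose it coprime to $r$ over each residue field and lift. The map defining $D(p,1)$ then factors through $U_+\wedge T^n$, by
$$(x_1,\dots,x_n)\mapsto(x_1;\,p(x_1),x_2,\dots,x_n).$$
So $\bar\alpha\circ D(p,1)=0$.

Use two such polynomials, of degrees $2m$ and $2m+1$. By Lemma 5(ii), their classes differ by $\delta(1)=c_0$. Postcomposition with $\bar\alpha$ is additive, so $\alpha=\bar\alpha\circ c_0=0$. ∎

*Proof of Theorem 1(a).* The composite $GW(R)\to GW(R(t))\to F(R(t))$ sends each generator $\langle a\rangle$ to $\delta(a)$. It therefore lands in the subgroup $F(R)$, and this defines $\iota$. The equality $\deg=\iota\circ w$ holds over $R(t)$ by Proposition 8, and hence over $R$ by Lemma 9. ∎

Since $\iota\langle a\rangle=\delta(a)$, the map $\iota$ is unique and is natural in the semilocal ring $R$.

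## 5. Dedekind domains

Let $R$ be a Dedekind domain whose fraction field $K$ has characteristic zero. Let $\mathfrak p$ range over its maximal ideals.

### Results used

**(A) Hermitian K-theory.** Let $KO$ be the Hermitian K-theory spectrum [Hor, PW], and let $A$ be a regular noetherian ring of finite dimension containing $1/2$. Then $KO_0(A)=GW(A)$, and the unit map sends $\deg(f,Z)$ to $w(f,Z)$ [BW, §7 and Corollary 8.2].

The group $KO_1(A)$ is the abelianization of the infinite orthogonal group. For local $A$ it is generated by reflections in vectors of unit length. The spinor norm and the determinant identify $KO_1(K)$ with $K^\times/K^{\times2}\times\{\pm1\}$.

Let $\eta_{\rm top}$ be the topological Hopf map. The unit sends $\langle a\rangle\eta_{\rm top}$ to the interchange of the two summands of $\langle a,a\rangle$, which has invariants $(2a,-1)$.

**(B) The first stable stem** [RSØ]. The unit map fits into an exact sequence
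$$0\to K_2(K)/24\to\pi_{1,0}\mathbf 1_K\to KO_1(K)\to0.$$
The first map is $\{a,b\}\mapsto[a][b]\nu$. Here $\nu:S^3\wedge\mathbb G_m^{\wedge4}\to T^2$ is the Hopf construction on $SL_2$, which is defined over $\mathbb Z$.

**(C) The suspension theorem** [ABH]. Over $K$, the fibre of $T^m\to\Omega_TT^{m+1}$ is $(2m-2)$-connected for $m\ge2$. Since $m+1\le2m-2$ for $m\ge3$, the stabilization $\pi_1Y(K)\to\pi_{1,0}\mathbf 1_K$ is injective for $n\ge3$.

**(D) The tame symbol.** The cokernel of $K_2(K)\to\bigoplus_{\mathfrak p}k(\mathfrak p)^\times$ is $SK_1(R)$, by the localization sequence. This group vanishes for rings of $S$-integers [BMS].

### Locally trivial classes

Put $Y'(A)=\Omega^\infty KO(A[1/2])$, and let $u:Y\to Y'$ be the map induced by the unit. For $E=Y$ or $E=Y'$, set
$$N(E)=\ker\Big(\pi_0E(R)\to\prod_{\mathfrak p}\pi_0E(R_{\mathfrak p})\Big).$$

Let $U\subset\operatorname{Spec}R$ be the complement of a finite set $\Sigma$ of maximal ideals. Zariski descent and continuity give
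$$E(R)\simeq E(U)\times_{\prod_\Sigma E(K)}\prod_{\mathfrak p\in\Sigma}E(R_{\mathfrak p}).\tag{4}$$

Let $\Phi_{\mathfrak p}$ be the fibre of $E(R_{\mathfrak p})\to E(K)$. Passing to the colimit over $\Sigma$ in (4) gives an exact sequence
$$\pi_1E(K)\to\bigoplus_{\mathfrak p}\pi_0\Phi_{\mathfrak p}\to\pi_0E(R)\to\pi_0E(K).$$
The kernel of $\pi_0\Phi_{\mathfrak p}\to\pi_0E(R_{\mathfrak p})$ is $\pi_1E(K)/\operatorname{im}\pi_1E(R_{\mathfrak p})$. Hence, naturally in $E$,
$$N(E)\cong\operatorname{coker}\Big(\pi_1E(K)\to\bigoplus_{\mathfrak p}\pi_1E(K)/\operatorname{im}\pi_1E(R_{\mathfrak p})\Big).\tag{5}$$

Write $G=\pi_1Y(K)$ and $H=\pi_1Y'(K)=KO_1(K)$. Let $G_{\mathfrak p}\subset G$ and $H_{\mathfrak p}\subset H$ be the images of $\pi_1Y(R_{\mathfrak p})$ and $\pi_1Y'(R_{\mathfrak p})$. Note that $H_{\mathfrak p}=H$ when $2\in\mathfrak p$.

**Lemma 10.** *We have $u(G)=H$, and $u(G_{\mathfrak p})=H_{\mathfrak p}$ for every $\mathfrak p$.*

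*Proof.* Since $n\ge2$, the class $\langle a\rangle\eta_{\rm top}$ comes from $\pi_1Y(A)$ whenever $a\in A^\times$. By (A), this proves the first assertion, and also the second when $2\notin\mathfrak p$.

Let $2\in\mathfrak p$. Then $u(G_{\mathfrak p})$ contains $(2v,-1)$ for all $v\in R_{\mathfrak p}^\times$. It suffices to show that it also contains $(\varpi,1)$, where $\varpi$ is a uniformizer. We construct explicit loops.

Let $a\in\{1,\varpi\}$ and $b=2/a\in R_{\mathfrak p}$. Put
$$f_a(x,y)=\big(x(x+a)(1+bx),\ y\big),\qquad Z_a=V(x(x+a),y).$$
This is a system because $(1+bx)^2=1+b^2x(x+a)$. Writing $z=(x,y)$ and $e_1=(1,0)$, we have $f_a(-z-ae_1)=-f_a(z)$.

Choose $M(s)\in SL_2(\mathbb Z[s])$ with $M(0)=1$ and $M(1)=-1$. Define
$$L_a(z)=M(s)\,f_a\big(M(s)^{-1}z-sae_1\big),$$
supported on the preimage of $Z_a$, and append the equations $x_3,\dots,x_n$.

The fibres of $L_a$ at $s=0$ and $s=1$ are equal. Since $\mathbb A^1/(0\sim1)\simeq S^1$, we obtain a free loop in $Y(R_{\mathfrak p})$. Translating it to the base point gives an element of $\pi_1Y(R_{\mathfrak p})$. Let $\gamma_a\in\pi_{1,0}\mathbf 1_K$ be its stable image.

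Over $K$ we have the identity
$$L_a(az)=M(s)\operatorname{diag}(a^2,a)M(s)^{-1}\cdot L_1(z).$$
We read it in the ring $[S^1_+,\mathbf 1]_K=GW(K)\oplus\pi_{1,0}\mathbf 1_K$, in which the second summand is an ideal of square zero.

- Scaling $z$ by $a$ has class $\langle a\rangle^2=1$.
- The loop of matrices has class $(\langle a\rangle,\kappa)$ for some $\kappa$.
- The loop $L_1$ has class $(2,\gamma_1)$, since $f_1$ has derivative the identity at both points of $Z_1$.

Thus $\gamma_a=\langle a\rangle\gamma_1+2\kappa$. Since $H$ has exponent 2, we get $u(\gamma_a)=\langle a\rangle u(\gamma_1)$.

Next we show that $u(\gamma_1)$ has determinant $-1$. The class $\gamma_1$ is defined over $\mathbb Q$. Complex realization $\pi_{1,0}\mathbf 1_{\mathbb Q}\to\pi_1^s=\mathbb Z/2$ kills all classes $[c][c']\nu$ and sends every $\langle c\rangle\eta_{\rm top}$ to the generator. By (A) and (B), it therefore computes the determinant.

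The zeros of $L_1$ are $sM(s)e_1$ and $(s-1)M(s)e_1$, and the derivative at each of them is the identity. As $s$ goes from 0 to 1, these two points are interchanged. So the realization of $\gamma_1$ is the Pontryagin–Thom loop of a transposition of two trivially framed points. By the Barratt–Priddy–Quillen theorem, this generates $\pi_1^s$.

Hence $u(\gamma_1)=(c,-1)$ for some $c\in K^\times$, and $u(\gamma_\varpi)=(\varpi c,-1)$. Both lie in $u(G_{\mathfrak p})$, and so does their quotient $(\varpi,1)$. ∎

Put $G'=\ker(u:G\to H)$ and
$$C=\operatorname{coker}\Big(G'\to\bigoplus_{\mathfrak p}G'/(G'\cap G_{\mathfrak p})\Big).$$
By (5), Lemma 10 and the snake lemma, there is an exact sequence
$$C\to N(Y)\xrightarrow{u}N(Y')\to0.\tag{6}$$

**Lemma 11.** *If $n\ge3$, then $C$ is a quotient of $SK_1(R)/24$. If $n=2$ and $R$ is a ring of $S$-integers, then $C=0$.*

*Proof.* Let $n\ge3$. The classes $[a][b]\nu$ come from $G$, and they come from $G_{\mathfrak p}$ when $a,b\in R_{\mathfrak p}^\times$. By (B) and (C), $G'=K_2(K)/24$.

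The quotient of $K_2(K)$ by the symbols of $\mathfrak p$-units is $k(\mathfrak p)^\times$, by the tame symbol. Indeed, this quotient is generated by the $\{\varpi,v\}$ with $v$ a unit. The relation $\{-\varpi c,1+\varpi c\}=0$ kills $\{\varpi,1+\varpi c\}$ for every unit $c$, and the elements $1+\varpi c$ generate $1+\varpi R_{\mathfrak p}$. Now (D) gives the first assertion.

Let $n=2$. We use the symplectic fibre sequences, as in [AF]. Let $X=Sp_4/(Sp_2\times Sp_2)$ be the scheme of nondegenerate planes in symplectic 4-space. In Plücker coordinates it is the quadric $x_1y_1+x_2y_2=z(1-z)$. So $X\simeq T^2$ over $\mathbb Z$ [ADF], and
$$G=[S^3\wedge\mathbb G_m^{\wedge2},X]_K.$$

Let $V$ be the scheme of pairs $(v,v')$ of vectors with symplectic product 1. Then $V\simeq\mathbb A^4-0\simeq S^3\wedge\mathbb G_m^{\wedge4}$. Define $\nu_1,\nu_2:V\to X$ over $\mathbb Z$ by sending a pair to its span and to the orthogonal complement of its span, respectively. For each map, base $V$ at a standard pair lying over the base point of $X$.

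Let $\tau:X\to BSp_2$ classify the tautological plane. Over $K$ there are motivic fibre sequences [AF, AHW]
$$V\xrightarrow{\nu_1}X\xrightarrow{\tau}BSp_2,\qquad V\xrightarrow{\tau\nu_2}BSp_2\to BSp_4.$$
For $m\ge2$, the fibre $\mathbb A^{2m+2}-0$ of $BSp_{2m}\to BSp_{2m+2}$ is 4-connected. It follows that the kernel of
$$G\to[S^3\wedge\mathbb G_m^{\wedge2},BSp]_K$$
is $\operatorname{im}\nu_{1*}+\operatorname{im}\nu_{2*}$.

By [PW], $\mathbb Z\times BSp$ represents $\Sigma^{4,2}KO$, and the reduced tautological class freely generates the reduced $KO$-cohomology of $X$. The displayed map is therefore $u$, up to a unit of $GW(K)$. Hence
$$G'=\operatorname{im}\nu_{1*}+\operatorname{im}\nu_{2*}.$$

By [Mo], each $\nu_{j*}$ has source $K_2^{MW}(K)$. Let $U_{\mathfrak p}\subset K_2^{MW}(K)$ be generated by the $[a][b]$ with $a,b\in R_{\mathfrak p}^\times$. Since $\nu_j$ is defined over $\mathbb Z$, we have $\nu_{j*}U_{\mathfrak p}\subset G_{\mathfrak p}$. It thus suffices to show that
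$$K_2^{MW}(K)\to\bigoplus_{\mathfrak p}K_2^{MW}(K)/U_{\mathfrak p}$$
is surjective.

The kernel of $K_2^{MW}(K)\to K_2(K)$ is generated by the elements
$$\eta[a][b][c]=([ab]-[a]-[b])[c].$$
Pfister forms identify this kernel with the cube $I^3(K)$ of the fundamental ideal of the Witt ring (Morel; see [GSZ]). For a number field, $I^3(K)$ is detected by signatures. So $\eta[a][b][c]$ depends only on the signs of $a,b,c$ at the real places.

By weak approximation we may replace $a,b,c$ by $\mathfrak p$-units with the same signs. The kernel therefore lies in $U_{\mathfrak p}$, and $K_2^{MW}(K)/U_{\mathfrak p}=k(\mathfrak p)^\times$ by the tame symbol. Surjectivity follows from (D). ∎

### Proof of Theorem 1(b) and (c)

By Lemma 11, (D) and (6), the map $u:N(Y)\to N(Y')$ is an isomorphism. We claim that for each $\beta\in GW(R)$ there is a unique $\xi\in F(R)$ with
$$\xi|_{R_{\mathfrak p}}=\iota(\beta|_{R_{\mathfrak p}})\ \text{ for all }\mathfrak p,\qquad u(\xi)=\beta|_{R[1/2]}.\tag{7}$$
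Uniqueness follows from the injectivity of $u$ on $N(Y)$.

For existence, choose a nonempty open set $U$ on which $\beta$ is a difference of diagonal forms. The corresponding combination of classes $\delta(a)$ in $F(U)$ localizes to $\iota(\beta|_{R_{\mathfrak p}})$ at every $\mathfrak p\in U$. By (4), it glues with the classes $\iota(\beta|_{R_{\mathfrak p}})$ at the finitely many remaining primes. This gives $\xi_0\in F(R)$ satisfying the first condition of (7).

Since $u(\delta(a))=\langle a\rangle$, the difference $u(\xi_0)-\beta|_{R[1/2]}$ lies in $N(Y')$. Subtracting its preimage in $N(Y)$ from $\xi_0$ gives $\xi$. This proves the claim.

Define $\iota(\beta)=\xi$. This is additive by uniqueness. For $\beta=w(f,Z)$, the class $\deg(f,Z)$ satisfies the first condition of (7) by Theorem 1(a), and the second by (A). Hence $\deg(f,Z)=\iota(w(f,Z))$.

Finally, suppose $R$ is regular noetherian and contains $1/2$. Then $u\circ\iota$ is the identity of $GW(R)$. In case (a) this holds on the generators $\langle a\rangle$, and in cases (b) and (c) it holds by (7). So $\iota$ is injective. ∎

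The argument also bounds the failure seen in Example 3.

**Corollary 12.** *Let $R$ be any Dedekind domain of characteristic zero, and let $n\ge3$. If two systems have the same class in $GW(R)$, then their degrees differ by an element of a fixed subgroup of $F(R)$ that is a quotient of $SK_1(R)/24$.*

*Proof.* By Theorem 1(a) and (A), the difference lies in the kernel of $N(Y)\to N(Y')$. Apply (6) and Lemma 11. ∎
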